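\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Unbiased Hadamard matrices and codes\\ just outside the Plotkin range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bounds of McEliece and Levenshtein allow about $nj$ points in a binary code of length $n$ and distance $(n-j)/2$, or in a spherical code in $\R^n$ with inner products at most $j/n$, when $j$ is large and $j=o(\sqrt n)$.
Classical codes reach this order at $j\approx n^{1/3}$ and at $j\approx n^{1/2}$.
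We prove that it is the true order everywhere in between, for every length $n$.
For spherical codes we obtain the asymptotic formula $(1+o(1))nj$ in all dimensions, and we show that the maximum size jumps from order $n$ to order $n^{4/3}$ exactly at $j=(1+o(1))n^{1/3}$.
The binary codes are assembled from mutually unbiased Hadamard matrices.
\end{abstract}

\section{Introduction}
Let $A_2(n,d)$ be the largest size of a binary code of length $n$ and minimum distance at least $d$.
Let $M(n,s)$ be the largest number of unit vectors in $\R^n$ whose mutual inner products are at most $s$.
Writing codewords as $\pm1$-vectors gives
\[
A_2\bigl(n,(n-j)/2\bigr)\le M(n,j/n).
\]
The case $j\le0$ is governed by the bounds of Plotkin and Rankin, and by Hadamard matrices.
At $j=\sqrt n$ the Kerdock codes already have $n^2$ words.
We study the growth of both functions between these two points.

The linear programming bounds of McEliece \cite[Chapter 17]{MS} and Levenshtein \cite{L} are $(1+o(1))nj$ when $j\to\infty$ and $j=o(\sqrt n)$.
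For small $j$ this is not sharp.
Tiet\"av\"ainen \cite{T} improved it for $j=o(n^{1/3})$ and conjectured a linear bound there, and Balla \cite{B} proved the bound $(2+o(1))n$.
At $j\approx n^{1/3}$ the order $nj$ is attained by the codes of Sidel'nikov \cite{S} and by spherical embeddings of generalized quadrangles \cite{CGS}.
At $j\approx n^{1/2}$ it is attained by the small Kasami codes.
Recent accounts of this range are in \cite{CFPZ,PMP}.
For $j=n^\gamma$ with $1/3<\gamma<1/2$, the best lower bounds known to us come from Sidel'nikov's codes and from the two-weight codes of Denniston's maximal arcs.
They have order $\max\{n^{4/3},j^3\}$, which is smaller than $nj$ by a power of $n$.
As far as we know, even the exponent of $A_2$ and of $M$ was undetermined here.

We close this gap. There are absolute constants $c_0,C>0$ such that, for every $n$,
\begin{equation}\label{eq:intro1}
A_2\bigl(n,(n-j)/2\bigr)\ge c_0\,nj\qquad(Cn^{1/3}\le j\le n^{1/2}).
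\end{equation}
Along suitable lengths the constant can be taken to be $1-o(1)$.
For spherical codes no restriction on the dimension is needed:
\begin{equation}\label{eq:intro2}
M(n,j/n)=(1+o(1))\,nj\qquad\text{if } j/n^{1/3}\to\infty \text{ and } j/n^{1/2}\to0 .
\end{equation}
Moreover, $M(n,cn^{-2/3})$ has order $n$ for each fixed $0\le c<1$, and order $n^{4/3}$ for each fixed $c>1$.

Our construction has features in common with the method of Nozaki and Suda \cite{NS}.
They split a code into cosets of the first order Reed--Muller code, read the cosets as cross polytopes or as mutually (quasi-)unbiased weighing matrices, and compare the resulting spherical code with a linear programming bound.
Their codes are antipodal, and an antipodal code has only linear size in our range.
Our construction can be viewed as using many systems of unbiased Hadamard matrices at once, one for each nontrivial character of a group.
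The cross polytopes become orthogonal sums of simplices, and the large inner products that remain are all negative.

The paper is arranged as follows.
Section~\ref{sec:pre} collects notation and three lemmas.
Section~\ref{sec:constr} gives the construction from unbiased Hadamard matrices.
Section~\ref{sec:sqrt} compares it with the linear programming bound and proves \eqref{eq:intro1}.
Section~\ref{sec:cube} gives the upper bound below $n^{1/3}$.
Section~\ref{sec:main} proves \eqref{eq:intro2} and lists the resulting sizes in a table.
The historical attributions above are from memory, and no proof depends on \cite{B,CFPZ,PMP,S,T}.

\section{Preliminaries}\label{sec:pre}
In this section we fix notation, state the known results that we use, and derive three lemmas.

The function $M(n,s)$ is nondecreasing in both variables.
Let $A_q(n,d)$ be the $q$-ary analogue of $A_2(n,d)$.
Replace the $q$ symbols by the vertices of a regular simplex on the unit sphere of $\R^{q-1}$.
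Two words at Hamming distance $d$ then have inner product $n-qd/(q-1)$, so
\begin{equation}\label{eq:embed}
A_q(n,d)\le M\Bigl((q-1)n,\;1-\frac{qd}{(q-1)n}\Bigr).
\end{equation}

For a finite set $X$ of unit vectors in $\R^n$, $n\ge2$, the positivity of Gegenbauer polynomials \cite{DGS} gives
\begin{equation}\label{eq:pd}
\sum_{x,y\in X}g((x,y))\ge0\qquad\text{for } g(t)=t,\quad t^2-\frac1n,\quad t^3-\frac{3t}{n+2}.
\end{equation}
We also use the Weil--Carlitz--Uchiyama bound \cite[Theorem 5.38]{LN}. If $g\in\F_{2^i}[y]$ has odd degree, then
\begin{equation}\label{eq:weil}
\Bigl|\sum_{y\in\F_{2^i}}(-1)^{\operatorname{Tr}g(y)}\Bigr|\le(\deg g-1)\,2^{i/2}.
\end{equation}

Let $Q$ be a prime power. For $\alpha\in\F_Q$ and $\beta\in\F_{Q^2}$ define $f_{\alpha,\beta}:\F_{Q^2}\to\F_Q$ by
\[
f_{\alpha,\beta}(x)=\alpha x^{Q+1}+\beta x+(\beta x)^Q .
\]
This function depends additively on $(\alpha,\beta)$.

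\begin{lemma}\label{lem:values}
If $\alpha\ne0$, then $f_{\alpha,\beta}$ takes the value $\theta=-\beta^{Q+1}/\alpha$ once, and every other value $Q+1$ times.
If $\alpha=0$ and $\beta\neq0$, then it takes every value $Q$ times.
\end{lemma}
\begin{proof}
For $\alpha\ne0$ we have $f_{\alpha,\beta}(x)=\alpha(x+\beta^Q/\alpha)^{Q+1}+\theta$, and the norm maps $\F_{Q^2}^*$ onto $\F_Q^*$ with fibres of size $Q+1$.
In the second case $f_{0,\beta}$ is a nonzero $\F_Q$-linear form.
\end{proof}

The next lemma is a known observation on partial Hadamard matrices; see \cite{dLG}.

\begin{lemma}\label{lem:partial}
There is a constant $m_0$ with the following property.
For every multiple $m$ of $4$ with $m\ge m_0$, there are $m/4$ pairwise orthogonal vectors in $\{\pm1\}^m$.
\end{lemma}
\begin{proof}
Every large odd integer $L$ is a sum of three primes, each of size $(1/3+o(1))L$ \cite{Ha}.
Write $m/2-3=p_1+p_2+p_3$ in this way.
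Paley's constructions give a Hadamard matrix of order $2(p+1)$ for every odd prime $p$.
Put the first $m/4$ rows of the three matrices of orders $2(p_i+1)=(1/3+o(1))m$ side by side.
\end{proof}

Let $\psi(x;m,a)$ be the sum of the von Mangoldt function over the integers up to $x$ that are congruent to $a$ modulo $m$.
A special case of a theorem of Bombieri, Friedlander and Iwaniec \cite[Theorem 9]{BFI} states that, uniformly for $Y\le2\sqrt x$,
\begin{equation}\label{eq:bfi}
\sum_{m\le Y}\Bigl(\psi(x;m,-1)-\frac{x}{\varphi(m)}\Bigr)=O\Bigl(\frac{x}{\log x}\Bigr).
\end{equation}

\begin{lemma}\label{lem:primes}
Fix $0<\eta<1$. For all sufficiently large real $y$ and $z$, there are integers $r\in[y,(1+\eta)y]$ and $k\in[z,(1+\eta)z]$ such that $rk-1$ is prime.
\end{lemma}
\begin{proof}
We may assume $y\le z$. Put $\delta=\eta/4$, $x_1=(1+\delta)yz$ and $x_2=(1+\delta)x_1$.
Let $I$ be the set of integers in $(y,(1+\delta)y]$. They are all at most $2\sqrt{x_1}$, and $\sum_{r\in I}1/\varphi(r)\ge\sum_{r\in I}1/r\ge\delta/4$ for large $y$.
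Four applications of \eqref{eq:bfi} give
\[
\sum_{r\in I}\bigl(\psi(x_2;r,-1)-\psi(x_1;r,-1)\bigr)\ge\frac{\delta^2x_1}{4}-O\Bigl(\frac{x_1}{\log x_1}\Bigr).
\]
There are $O(x_1^{1/2})$ proper prime powers up to $x_2$. By the divisor bound, they contribute $O(x_1^{3/4})$ to the left side.
Hence there are a prime $Q\in(x_1,x_2]$ and $r\in I$ with $r\mid Q+1$.
The integer $k=(Q+1)/r$ satisfies $z<k\le(1+\delta)^2z+1\le(1+\eta)z$.
\end{proof}

\section{Codes from unbiased Hadamard matrices}\label{sec:constr}
In this section we give the basic construction and two choices for its inner code.

Suppose first that $Q$ is even, and let $\chi$ be a nontrivial additive character of $\F_Q$.
By Lemma~\ref{lem:values}, the matrices
\[
H_\alpha^\chi=\bigl(\chi(f_{\alpha,\beta}(x))\bigr)_{\beta,x}\qquad(\alpha\in\F_Q)
\]
are mutually unbiased Hadamard matrices of order $Q^2$.
As in \cite{NS}, their rows and the negatives of their rows form cosets of the first order Reed--Muller code.
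More precisely, for $\alpha\ne\alpha'$ each entry of $H_\alpha^\chi(H_{\alpha'}^\chi)^T$ equals $-Q\chi(\theta)$, where $\theta$ does not depend on $\chi$.
Now concatenate the rows over all nontrivial $\chi$ in a group of $r$ characters.
The inner product $-Q\sum_\chi\chi(\theta)$ is either $Q$ or $-(r-1)Q$.
So the length grows by the factor $r-1$, while the largest inner product stays equal to $Q$.

To reach every length we need a more flexible form of this idea.
Let $G$ be a finite abelian group and let $e>0$.
We call a map $h:G\to\R^m$ an {\it $e$-balanced inner code} if $(h(u),h(v))=\kappa(u-v)$ for a function $\kappa$ that satisfies
\[
\sum_{u\in G}\kappa(u)=0,\qquad -e\le\kappa(u)\le0\quad(u\ne0).
\]

\begin{proposition}\label{prop:main}
Let $Q$ be a prime power, $\pi:\F_Q\to G$ a surjective additive homomorphism, and $h:G\to\R^m$ an $e$-balanced inner code. Define
\[
w_{\alpha,\beta,c}=\bigl(h(\pi(f_{\alpha,\beta}(x))+c)\bigr)_{x\in\F_{Q^2}}\in\R^{mQ^2}
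\]
for the $|G|Q^3$ indices $(\alpha,\beta,c)\in\F_Q\times\F_{Q^2}\times G$.
These vectors have squared norm $Q^2\kappa(0)$, and any two with distinct indices have inner product at most $eQ$.
\end{proposition}
\begin{proof}
The norm is clear. Put $f=f_{\alpha-\alpha',\beta-\beta'}$ and $u=c-c'$. Then
\[
(w_{\alpha,\beta,c},w_{\alpha',\beta',c'})=\sum_{x\in\F_{Q^2}}\kappa(\pi(f(x))+u).
\]
Since $\pi$ is surjective, $\sum_{v\in\F_Q}\kappa(\pi(v)+u)=0$.
If $\alpha\ne\alpha'$, Lemma~\ref{lem:values} therefore shows that the inner product is $-Q\kappa(\pi(\theta)+u)\le eQ$.
If $\alpha=\alpha'$ and $\beta\ne\beta'$, it shows that the inner product is $0$.
In the remaining case $u\neq0$, and the inner product is $Q^2\kappa(u)\le0$.
\end{proof}

\begin{example}\label{ex:simplex}
Let $q$ be a prime power, $G=\F_q^b$ and $r=q^b$.
The $q$-ary simplex code of dimension $b$ has length $(r-1)/(q-1)$, and all its nonzero weights equal $r/q$.
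Replacing its symbols by the vertices of a regular simplex gives a map $h$ with $\kappa(0)=(r-1)/(q-1)$ and $\kappa(u)=-1/(q-1)$ for $u\ne0$.
This is a $1/(q-1)$-balanced inner code.
The vectors $w_{\alpha,\beta,c}$ with a fixed $\alpha$ form $Q^2$ mutually orthogonal regular simplices. These take the place of the cross polytopes in \cite{NS}.
\end{example}

Binary simplex codes exist only in lengths $2^b-1$.
The following nonlinear codes replace them in every large length divisible by $4$.

\begin{lemma}\label{lem:inner}
There is a constant $K\ge8$ with the following property.
For every multiple $m$ of $4$ with $m\ge K$, there is a $2K$-balanced inner code $h:\F_2^b\to\{\pm1\}^m$ with $m/K<2^b\le2m/K$.
\end{lemma}
\begin{proof}
Let $K$ be a multiple of $4$ with $K\ge\max\{8,2m_0\}$.
Choose $b\ge1$ with $K\le m/2^{b-1}<2K$. Put
\[
S_0=0,\qquad S_\ell=4\lfloor m/2^{b-\ell+2}\rfloor,\qquad m_\ell=S_\ell-S_{\ell-1}\qquad(1\le\ell\le b).
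\]
Then $S_b=m$ and $K\le S_1<2K$. For $\ell\ge2$ we have $S_\ell-2S_{\ell-1}\in\{0,4\}$.
It follows that each $m_\ell$ is a multiple of $4$ and that $m_\ell\ge2^{\ell-2}K\ge\max\{m_0,\,4\cdot2^{\ell-1}\}$.
By Lemma~\ref{lem:partial} there are pairwise orthogonal vectors
\[
p_\ell(u_1,\dots,u_{\ell-1})\in\{\pm1\}^{m_\ell}
\]
indexed by $\F_2^{\ell-1}$. Define
\[
h(u)=\bigl((-1)^{u_\ell}\,p_\ell(u_1,\dots,u_{\ell-1})\bigr)_{\ell=1}^{b}\in\{\pm1\}^m .
\]

Suppose that the first nonzero coordinate of $u-v$ is the $\ell$th.
Then the blocks of $h(u)$ and $h(v)$ before the $\ell$th are equal, the $\ell$th blocks are opposite, and the later blocks are orthogonal. Thus
\[
(h(u),h(v))=S_{\ell-1}-m_\ell=2S_{\ell-1}-S_\ell\in[-2K,0],
\]
and this depends only on $u-v$.
Finally, changing $u_\ell$ negates the $\ell$th block. So $\sum_uh(u)=0$, and hence $\sum_u\kappa(u)=0$.
\end{proof}

\section{Codes for $j<n^{1/2}$}\label{sec:sqrt}
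In this section we recall the upper bound and show that the codes of Section~\ref{sec:constr} attain it, first asymptotically for special lengths, and then up to a constant factor for all lengths.

The following is a slightly weakened form of Levenshtein's bound of degree three \cite{L}. We include the short proof.

\begin{theorem}\label{thm:lp}
For $n\ge2$ and $0<j<\sqrt n$ we have
\[
M(n,j/n)\le\frac{nj\,(1+1/j)^2}{1-j^2/n}.
\]
\end{theorem}
\begin{proof}
Put $s=j/n$ and $F(t)=(t-s)(t+1/j)^2$, so that $F\le0$ on $[-1,s]$. We have
\[
F(t)=\Bigl(t^3-\frac{3t}{n+2}\Bigr)+\Bigl(\frac2j-s\Bigr)\Bigl(t^2-\frac1n\Bigr)+\Bigl(\frac1{j^2}-\frac2n+\frac3{n+2}\Bigr)t+F_0,
\]
where $F_0=(1-j^2/n)/(nj)$. All coefficients here are positive because $j^2<n$.
For a code $X$ with $N$ points, \eqref{eq:pd} gives
\[
N^2F_0\le\sum_{x,y\in X}F((x,y))\le NF(1)\le N(1+1/j)^2. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:special}
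Let $q$ be a prime power, and let $r$ and $Q$ be powers of $q$ with $3\le r\le Q$. Put
\[
n=\frac{(r-1)Q^2}{q-1},\qquad d=\frac{(r-1)Q^2-Q}{q}.
\]
Then
\[
rQ^3\le A_q(n,d)\le rQ^3\Bigl(1+\frac1Q\Bigr)^2\Bigl(1+\frac1{r(r-2)}\Bigr).
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:main} to Example~\ref{ex:simplex}.
The resulting vectors represent $rQ^3$ words of length $n$ over $\F_q$.
Their mutual inner products are at most $Q/(q-1)=n-qd/(q-1)$, so the minimum distance is at least $d$.
For the upper bound, use \eqref{eq:embed} and Theorem~\ref{thm:lp} in dimension $(r-1)Q^2$ with $j=Q$.
\end{proof}

\begin{remark}\label{rem:special}
For $q=2$ we have $n=(r-1)Q^2$ and $j=n-2d=Q$.
So $A_2(n,(n-j)/2)=(1+o(1))nj$ as $r\to\infty$, and $\log j/\log n$ can be made to converge to any number in $[1/3,1/2]$.
The two ends of the family are familiar.
The case $r=Q$ is an affine version of the ovoid code that underlies Sidel'nikov's example, and the construction with $r=q=2$ gives the extended small Kasami code.
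\end{remark}

\begin{theorem}\label{thm:all}
There are absolute constants $c_0,C>0$ such that
\[
A_2\bigl(n,(n-j)/2\bigr)\ge c_0\,nj
\]
for every positive integer $n$ and every real $j$ with $Cn^{1/3}\le j\le n^{1/2}$.
\end{theorem}
\begin{proof}
Let $K$ be as in Lemma~\ref{lem:inner}, and put $D=2K+31$ and $C=2D$.
Let $Q$ be the power of $2$ with $j/(2D)<Q\le j/D$. Then $Q^3>n$ and $n/Q^2\ge D^2$.
The integer $m=4\lfloor n/(4Q^2)\rfloor$ therefore satisfies $m\ge K$ and $m\ge n/(2Q^2)$.

Take the inner code of length $m$ from Lemma~\ref{lem:inner}.
Its size $r=2^b$ satisfies $r\le m\le n/Q^2<Q$, so $\F_2^b$ is a quotient of $\F_Q$.
Proposition~\ref{prop:main} gives $N=rQ^3$ vectors in $\{\pm1\}^{mQ^2}$ with mutual inner products at most $2KQ$. Here
\[
Q^4>N>\frac{mQ^3}{K}\ge\frac{nQ}{2K}>\frac{nj}{4KD}.
\]

It remains to add $\rho=n-mQ^2<4Q^2$ coordinates.
Write $\rho$ as a sum of distinct powers $2^i\le2Q^2$, and append one block of length $2^i$ for each of them.
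If $2^i\le Q$, append the all-ones block to every vector.
These blocks add less than $2Q$ in total to each inner product.
If $2^i>Q$, then $2^{4i}>N$, so we can assign distinct quadruples $(a_1,a_3,a_5,a_7)\in\F_{2^i}^4$ to the $N$ vectors.
Append to each vector the dual BCH word
\[
\bigl((-1)^{\operatorname{Tr}(a_1y+a_3y^3+a_5y^5+a_7y^7)}\bigr)_{y\in\F_{2^i}} .
\]
By \eqref{eq:weil}, these blocks add at most
\[
6\sum_{2^i\le2Q^2}2^{i/2}\le\frac{6\sqrt2\,Q}{1-2^{-1/2}}<29Q
\]
in total to each inner product.

We obtain $N$ vectors in $\{\pm1\}^n$ with mutual inner products at most $(2K+31)Q\le j$.
Their Hamming distances are at least $(n-j)/2>0$. The theorem follows with $c_0=1/(4KD)$.
\end{proof}

\section{Codes for $j<n^{1/3}$}\label{sec:cube}
In this section we show that the size is linear all the way up to $j=(1-\varepsilon)n^{1/3}$.
For $j=o(n^{1/3})$ the conclusion is Balla's theorem \cite{B}.
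What we add is the constant $1$, which is best possible by Remark~\ref{rem:special} with $r=Q$.
The device of summing the points that make an obtuse angle with a given point is borrowed from Pfender \cite{P}.

\begin{theorem}\label{thm:linear}
Let $n\ge2$ and $s\ge0$, and suppose that $ns^{3/2}+ns^2<1$. Then
\[
M(n,s)\le\frac{(2+\sqrt s)\,n}{1-ns^{3/2}-ns^2}.
\]
\end{theorem}
\begin{proof}
Let $X$ be a code with $N$ points and inner products at most $s$.
For $x\in X$, let $Y_x$ be the set of $y\in X$ with $(x,y)<0$, and put
\[
a_x=\sum_{y\in Y_x}|(x,y)|,\qquad b_x=\sum_{y\in Y_x}(x,y)^2,\qquad v_x=\sum_{y\in Y_x}|(x,y)|\,y .
\]
Then $(x,v_x)=-b_x$, so
\[
b_x^2\le(v_x,v_x)\le b_x+sa_x^2 .
\]
If $b_x>1$, this gives $(b_x-1)^2\le sa_x^2$. In every case,
\begin{equation}\label{eq:local}
b_x\le1+\sqrt s\,a_x .
\end{equation}
The first two inequalities in \eqref{eq:pd} give
\[
\sum_xa_x\le N+N^2s,\qquad \sum_xb_x\ge\frac{N^2}n-N-N^2s^2 .
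\]
Summing \eqref{eq:local} over $x$ and dividing by $N$, we obtain
\[
\frac Nn-1-Ns^2\le1+\sqrt s+Ns^{3/2}. \qedhere
\]
\end{proof}

\section{Spherical codes of size $o(n^{3/2})$}\label{sec:main}
In this section we determine the constant for spherical codes in all dimensions and state the main theorem.

In Theorem~\ref{thm:special} the numbers $r$ and $Q$ are powers of one prime, and such pairs are too sparse to give an asymptotic formula for all $(n,j)$.
We therefore use a multiplicative counterpart, in which $r$ is any divisor of $Q+1$.
The configurations behind it are not new.
The case $r=Q+1$ is the code of \cite{CGS}.
The quotients come from known antipodal covers of complete graphs; see \cite{GH,FJMPW}.

\begin{proposition}\label{prop:gq}
Let $Q$ be a prime power and let $r\ge2$ divide $Q+1$. Then
\[
M\Bigl((r-1)(Q^2-Q+1),\;\frac1{(r-1)Q}\Bigr)\ge r(Q^3+1).
\]
\end{proposition}
\begin{proof}
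The map $u\mapsto u_1^{Q+1}+u_2^{Q+1}+u_3^{Q+1}$ is an elliptic quadratic form on $\F_{Q^2}^3\cong\F_Q^6$.
Its singular points and totally singular lines form a generalized quadrangle of order $(Q,Q^2)$ with $(Q+1)(Q^3+1)$ points.
The collinearity graph is strongly regular, and its adjacency matrix $A$ has the eigenvalues $Q(Q^2+1)$, $Q-1$ and $-(Q^2+1)$ \cite{PT}.
Let $J$ be the all-ones matrix, and put
\[
\Gamma=I-\frac1QA+\frac1{Q^2}(J-I-A).
\]
On the three eigenspaces, $\Gamma$ acts as $0$, $0$ and $\lambda=(Q+1)^2/Q$ respectively. Hence $\Gamma^2=\lambda\Gamma$.

The cyclic group $\F_{Q^2}^*/\F_Q^*$ of order $Q+1$ acts on the quadrangle by scalar multiplication.
It acts freely on the points, and each orbit is a line.
Let $Z$ be its subgroup of order $k=(Q+1)/r$, and let $B$ be the incidence matrix of points versus $Z$-orbits.
There are $N=r(Q^3+1)$ such orbits.
The matrix $BB^T$ is the sum of the permutation matrices of $Z$, so it commutes with $\Gamma$. Also $B^TB=kI$.
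Therefore $\Gamma'=B^T\Gamma B$ is positive semidefinite and satisfies $\Gamma'^2=k\lambda\Gamma'$.

The points of a $Z$-orbit are pairwise collinear, so each diagonal entry of $\Gamma'$ equals
\[
k-\frac{k(k-1)}Q=\frac{k^2(r-1)}Q .
\]
Each other entry is at most $k^2/Q^2$. Finally,
\[
\operatorname{rank}\Gamma'=\frac{\operatorname{tr}\Gamma'}{k\lambda}=\frac{Nk(r-1)}{(Q+1)^2}=(r-1)(Q^2-Q+1).
\]
After normalization, $\Gamma'$ is the Gram matrix of the required code.
\end{proof}

We now state the main theorem. We write $f\ll g$ for $f=o(g)$. Constants implied by $\Theta$ may depend on $c$.

\begin{theorem}\label{thm:main}
Let $n\to\infty$ through all positive integers, let $j=j(n)\ge3$, let $c$ be fixed, and let $C$ be the constant of Theorem~\ref{thm:all}. Then the following holds.
\[
\begin{array}{c|c|c|c}
 & \text{\rm range} & M(n,j/n) & A_2(n,(n-j)/2)\\ \hline
(1) & j\ll n^{1/3} & (2+o(1))n & \Theta(n)\\
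(2) & j\le cn^{1/3},\ c<1 & \Theta(n) & \Theta(n)\\
(3) & j=cn^{1/3},\ c>1 & \Theta(n^{4/3}) & \Theta(n^{4/3})\ \text{\rm if } c\ge C\\
(4) & n^{1/3}\ll j\ll n^{1/2} & (1+o(1))nj & \Theta(nj)\\
(5) & j=cn^{1/2},\ 0<c<1 & \Theta(n^{3/2}) & \Theta(n^{3/2})
\end{array}
\]
In case $(3)$, more precisely,
\begin{equation}\label{eq:window}
(\lceil c^3\rceil-1)^{1/3}-o(1)\le\frac{M(n,j/n)}{n^{4/3}}\le c+o(1).
\end{equation}
\end{theorem}
\begin{proof}
In (1) and (2), Theorem~\ref{thm:linear} gives the upper bound $(2+o(1))n/(1-c^{3/2})$, where $c>0$ is arbitrary in (1).
The cross polytope has $2n$ points.
For binary codes, take Lemma~\ref{lem:partial} with $m=4\lfloor n/4\rfloor$ and append at most three ones.

In (3), (4) and (5), the upper bounds follow from Theorem~\ref{thm:lp}.
The binary lower bounds, and the spherical one in (5), follow from Theorem~\ref{thm:all}.
Two spherical lower bounds remain.

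For (3), put $k=\lceil c^3\rceil-1$, so that $1\le k<c^3$.
Let $Q$ be the largest prime with $Q\equiv-1\pmod k$ and $Q^3+1\le kn$.
By the prime number theorem for progressions, $Q=(1-o(1))(kn)^{1/3}$.
Apply Proposition~\ref{prop:gq} with $r=(Q+1)/k$.
The dimension is at most $(Q^3+1)/k\le n$.
The inner products are at most $(k^{1/3}+o(1))n^{-2/3}$, which is less than $j/n$ for large $n$.
The size is $(k^{1/3}-o(1))n^{4/3}$.

For (4), fix $0<\eta<1$ and put
\[
y=(1+\eta)^{7}\,\frac n{j^2},\qquad z=(1+\eta)^{-13}\,\frac{j^3}n .
\]
Both tend to infinity.
Take $r$ and $k$ from Lemma~\ref{lem:primes}, and apply Proposition~\ref{prop:gq} with the prime $Q=rk-1$.
The dimension is at most
\[
r^3k^2\le(1+\eta)^5y^3z^2=n .
\]
For large $n$ the inner products are at most $j/n$, because
\[
(r-1)Q\ge(1-o(1))\,y^2z=(1-o(1))(1+\eta)\,\frac nj .
\]
The size is at least
\[
(1-o(1))\,y^4z^3=(1-o(1))(1+\eta)^{-11}\,nj .
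\]
Since $\eta$ is arbitrary, (4) follows.
\end{proof}

The theorem can also be read as an asymptotic solution of the Tammes problem in this range.
The optimal inner product has a long plateau before it starts to grow.

\begin{corollary}
Let $s(n,N)$ be the least possible value of the largest inner product among $N$ unit vectors in $\R^n$, and fix $\varepsilon>0$. Then
\[
s(n,N)=
\begin{cases}
(1+o(1))\,n^{-2/3}&\text{if } n\ll N\le(1-\varepsilon)n^{4/3},\\
(1+o(1))\,N/n^2&\text{if } n^{4/3}\ll N\ll n^{3/2}.
\end{cases}
\]
\end{corollary}
\begin{proof}
Fix $0<\delta<1$. In the first case, (2) and \eqref{eq:window} give
\[
M(n,(1-\delta)n^{-2/3})<N\le M(n,(1+\delta)n^{-2/3})
\]
for large $n$. In the second case, apply (4) with $j=(1\pm\delta)N/n$.
\end{proof}

\begin{remark}
Several finer questions are not settled here.
The two sides of \eqref{eq:window} differ in general.
For binary codes, we obtain the constant $1$ in (4) and the exact position of the jump only along the lengths of Theorem~\ref{thm:special}.
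For general lengths we locate the jump only between $(1-\varepsilon)n^{1/3}$ and $Cn^{1/3}$.
We also do not determine the order of either function when $j/\sqrt n\to1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B} I. Balla, preprint proving Tiet\"av\"ainen's conjecture through a bound for spherical codes (cited from memory, without full bibliographic data).
\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, Primes in arithmetic progressions to large moduli, Acta Math. 156 (1986), 203--251.
\bibitem{CGS} P. J. Cameron, J.-M. Goethals and J. J. Seidel, Strongly regular graphs having strongly regular subconstituents, J. Algebra 55 (1978), 257--280.
\bibitem{CFPZ} D. Conlon, J. Fox, H. T. Pham and Y. Zhao, Set-coloring Ramsey numbers and error-correcting codes near the zero-rate threshold, IEEE Trans. Inform. Theory 70 (2024).
\bibitem{dLG} W. de Launey and D. M. Gordon, A comment on the Hadamard conjecture, J. Combin. Theory Ser. A 95 (2001), 180--184.
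\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.
\bibitem{FJMPW} M. Fickus, J. Jasper, D. G. Mixon, J. D. Peterson and C. E. Watson, Polyphase equiangular tight frames and abelian generalized quadrangles, Appl. Comput. Harmon. Anal. 47 (2019), 628--661.
\bibitem{GH} C. D. Godsil and A. D. Hensel, Distance regular covers of the complete graph, J. Combin. Theory Ser. B 56 (1992), 205--238.
\bibitem{Ha} C. B. Haselgrove, Some theorems in the analytic theory of numbers, J. London Math. Soc. 26 (1951), 273--277.
\bibitem{L} V. I. Levenshtein, Universal bounds for codes and designs, in: Handbook of Coding Theory, Elsevier, 1998, 499--648.
\bibitem{LN} R. Lidl and H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, The Theory of Error-Correcting Codes, North-Holland, 1977.
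\bibitem{NS} H. Nozaki and S. Suda, Weighing matrices and spherical codes, arXiv preprint, September 2013.
\bibitem{PMP} J. C.-J. Pang, H. Mahdavifar and S. S. Pradhan, New bounds on the size of binary codes with large minimum distance, IEEE J. Sel. Areas Inform. Theory 4 (2023).
\bibitem{PT} S. E. Payne and J. A. Thas, Finite Generalized Quadrangles, 2nd ed., European Mathematical Society, 2009.
\bibitem{P} F. Pfender, Improved Delsarte bounds for spherical codes in small dimensions, J. Combin. Theory Ser. A 114 (2007), 1133--1147.
\bibitem{S} V. M. Sidel'nikov, On mutual correlation of sequences, Soviet Math. Dokl. 12 (1971), 197--201.
\bibitem{T} A. Tiet\"av\"ainen, Bounds for binary codes just outside the Plotkin range, Inform. and Control 47 (1980), 85--93.
\end{thebibliography}

\end{document}
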